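\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{\mathcal W}
\allowdisplaybreaks

\begin{document}

\title{Correlation Functions of the Deformed $\W$ Algebra of Type $D_n$\\ and Macdonald Polynomials of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the correlation functions of the deformed $\W$ algebra of type $D_n$ in the Macdonald polynomials of type $D_n$. The coefficients do not depend on the rank, and they interpolate the $(q,t)$-branching coefficients from $GL_{2k}$ to $SO_{2k}$. It follows that the Macdonald polynomial of any shape is a finite linear combination of specialized correlation functions, each of which is a sum of products over tableaux. For rectangular shapes we obtain a $(q,t)$-analogue of the Kirillov--Reshetikhin decomposition with factorized coefficients. We also prove the conjecture of Feigin, Hoshino, Noumi, Shibahara and Shiraishi that the correlation functions of types $C_n$ and $D_n$ are Weyl group invariant.
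\end{abstract}

\noindent\emph{Key words:} Macdonald polynomials; deformed $\W$ algebras; Howe duality

\noindent\emph{Mathematics Subject Classification:} 33D52; 33D80

\section{Introduction}

In type $A$, the Macdonald polynomials of all shapes are encoded in the correlation functions of the deformed $\W$ algebra \cite{FHSSY}. Feigin, Hoshino, Noumi, Shibahara and Shiraishi \cite{FHNSS} set out to extend this correspondence to the algebras that Frenkel and Reshetikhin \cite{FR2} attached to the other root systems. For types $C_n$ and $D_n$ they showed that the principal specialization of the coordinates gives the one-row Macdonald polynomials. For general coordinates, even the Weyl group invariance of the correlation functions was left as a conjecture. Here we establish the correspondence in type $D_n$ for all partitions and arbitrary coordinates. We work with the two spinor currents, from which the current of \cite{FHNSS} is obtained as a residue (Proposition \ref{fusion}).

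We first write the correlation functions as sums over tableaux. A spin column in the sense of \cite{KN} is recorded by $\ep\in\{0,1\}^n$, where $n\ge2$. Put $|\ep|=\sum_l\ep_l$ and $x^\ep=\prod_lx_l^{1/2-\ep_l}$. For $d\in\mathbb Z$ set
\[
v(u)=q^{-1/2}\frac{1-qu}{1-u},\qquad
L_{2d}(u)=q^d\frac{(tu/q;t^2)_d}{(qtu;t^2)_d},\qquad
L_{2d+1}(u)=\frac{L_{2d}(tu)}{v(u)} .
\]
Two columns $\ep,\ep'$ define a path with heights $h_l=\sum_{a\le l}(\ep_a-\ep'_a)$, $0\le l\le n$, and a function
\[
G_{\ep\ep'}(u)=L_{h_n}(u)\prod_{l:\ \ep_l>\ep'_l}v(t^{h_{l-1}}u)\prod_{l:\ \ep_l<\ep'_l}v(t^{-h_{l-1}}/u).
\]
For $\delta\in\mathbb Z^m$, considered modulo $2$, define
\begin{equation}\label{defF}
F_\delta(x|z)=\sum_{\substack{\ep^1,\dots,\ep^m\\ |\ep^i|\equiv\delta_i}}\ \prod_{i=1}^m x^{\ep^i}\prod_{i<j}G_{\ep^i\ep^j}(z_i/z_j),
\qquad \overline F_\delta=F_\delta+F_{\delta+(1^m)} .
\end{equation}
By Theorem \ref{corr}, $F_\delta$ is the correlation function of $m$ spinor currents with chiralities $\delta_1,\dots,\delta_m$. The function $\overline F_\delta$ is its symmetrization under $x_n\mapsto1/x_n$.

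Let $K_\lambda$ denote the Koornwinder polynomials (Appendix \ref{app}). As in \cite{FHNSS}, the Macdonald polynomial of type $D_n$ attached to a partition $\lambda$ is
\[
P^{(D_n)}_\lambda(x;q,t)=K_\lambda\big(x_1,\dots,x_n;q,t;\pm1,\pm q^{1/2}\big).
\]
Let $m=2k$. We use two more families, in which $q$ and $t$ are exchanged:
\[
R_\kappa(y)=P_\kappa(y_1,\dots,y_m;t,q),\qquad
O_\mu(\xi)=K_\mu\big(\xi_1,\dots,\xi_k;t,q;\pm1,\pm q^{1/2}\big).
\]
Here $P_\kappa$ is the Macdonald polynomial of type $A$. The branching coefficients $b_{\kappa\mu}$ are defined by
\[
R_\kappa\big(\xi_1^{\pm1},\dots,\xi_k^{\pm1}\big)=\sum_\mu b_{\kappa\mu}O_\mu(\xi).
\]
At $q=t$ they are the multiplicities in the restriction from $GL_{2k}$ to $SO_{2k}$. Let $H_\mu$ be the squared norm of $O_\mu$, which is the product \eqref{norm}. Put $\rho_i=(m+1)/2-i$. For a partition $\kappa$ with at most $m$ parts, set
\[
z_\kappa=\big(t^{\kappa_1}q^{\rho_1},\dots,t^{\kappa_m}q^{\rho_m}\big),\qquad
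N_\kappa=\frac1{R_\kappa(q^\rho)}\prod_{i<j}L_{\kappa_j-\kappa_i}\big(t^{\kappa_i-\kappa_j}q^{j-i}\big).
\]
Finally, for $\lambda\subset(k^n)$ write $\lambda^*=(n-\lambda'_k,\dots,n-\lambda'_1)$.

The main result is the following duality.

\begin{thm}\label{main1}
Let $m=2k$. There are rational functions $B^\delta_\mu(z)$, independent of $n$, such that
\begin{equation}\label{expansion}
\overline F_\delta(x|z)=\sum_{\lambda\subset(k^n)}B^\delta_{\lambda^*}(z)\,P^{(D_n)}_\lambda(x;q,t).
\end{equation}
They are uniquely determined by their values
\begin{equation}\label{values}
B^\delta_\mu(z_\kappa)=N_\kappa H_\mu\,b_{\kappa\mu}
\end{equation}
at the partitions $\kappa\equiv\delta\pmod 2$ with at most $m$ parts.
\end{thm}

The expansion can be inverted. For $\nu\subset(k^n)$ put $\Psi_\nu(x)=\overline F_{\nu^*}(x|z_{\nu^*})$, where $\nu^*$ is padded with $k$ zeros.

\begin{thm}\label{main2}
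Let $\lambda$ be any partition with at most $n$ parts, and let $k\ge\max(\lambda_1,1)$. For $\nu,\pi$ in $\mathcal S=\{\nu:\lambda\subset\nu\subset(k^n)\}$, let $M_{\nu\pi}$ be the coefficient of $x_1^{\pi_1}\cdots x_n^{\pi_n}$ in $\Psi_\nu$. Then the matrix $M$ is invertible and
\[
P^{(D_n)}_\lambda(x;q,t)=\sum_{\nu\in\mathcal S}\big(M^{-1}\big)_{\lambda\nu}\Psi_\nu(x).
\]
For fixed $k$, the coefficient $(M^{-1})_{\lambda\nu}$ depends only on $\lambda^*$ and $\nu^*$, and not on $n$.
\end{thm}

When the coordinates form two geometric progressions, the coefficients in \eqref{expansion} factorize. The symbols $C^0,C^\pm$ in the next statement are defined at the end of this section.

\begin{thm}\label{main3}
Let $1\le r\le n-2$, $e=n-r$, $\delta=(e^k,0^k)$ and
\[
z(u)=\big(uq^{k-1},\dots,uq,u,\ q^{k-1},\dots,q,1\big).
\]
Then $\overline F_\delta(x|z(u))$ has a simple pole at $u=t^{e-1}$. Its residue is a nonzero multiple of
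\begin{align}
\sum_{\eta\subset(\lfloor r/2\rfloor^k)}&\Big(\frac tq\Big)^{|\eta|}
\frac{C^-_\eta(t;t^2,q)}{C^-_\eta(q;t^2,q)}\,
\frac{C^+_\eta(t^{2e}q^{2k-2};t^2,q)}{C^+_\eta(t^{2e-1}q^{2k-1};t^2,q)}\notag\\
&\times\frac{C^0_\eta(q^k,\,tq^k,\,t^{e-1}q^k,\,t^eq^k;t^2,q)}{C^0_\eta(tq^{k-1},\,t^2q^{k-1},\,t^eq^{k-1},\,t^{e+1}q^{k-1};t^2,q)}\,
P^{(D_n)}_{\lambda(\eta)}(x;q,t),\label{KR}
\end{align}
where $\lambda(\eta)$ has columns of lengths $r-2\eta_k,\dots,r-2\eta_1$.
\end{thm}

\begin{rem}
At $q=t$ every coefficient in \eqref{KR} equals $1$, and the sum is the character of the Kirillov--Reshetikhin module of highest weight $(k^r)$ \cite{Ch}. For $r=1$ the sum is the single polynomial $P^{(D_n)}_{(k)}$, as in \cite{FHNSS}. For $r\ge2$ lower terms always occur. The first example is $k=1$, $r=2$:
\[
P^{(D_n)}_{(1,1)}+\frac tq\,
\frac{(1-qt)(1-qt^{n-3})(1-qt^{n-2})(1-t^{2n-2})}{(1-t^2)(1-t^{n-2})(1-t^{n-1})(1-qt^{2n-3})}.
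\]
\end{rem}

\begin{rem}
Theorem \ref{main2} gives a linear combination of tableau sums. We do not obtain a formula with one product for each Kashiwara--Nakashima tableau of shape $\lambda$. For type $C_n$ we prove the invariance conjecture of \cite{FHNSS} (Theorem \ref{weyl}), but we do not treat the analogue of Theorem \ref{main1}.
\end{rem}

Theorem \ref{main1} deforms the see-saw reciprocity for the Howe dual pair of orthogonal groups acting on spinors \cite{Ho}. Its proof combines Mimachi's dual Cauchy formula \cite{Mi} with a vanishing integral of Rains and Vazirani \cite{RV}. This combination is due to Rains and Warnaar \cite{RW}, and the case $\kappa=\varnothing$ is equivalent to one of their bounded Littlewood identities. Theorem \ref{main3} relies on a branching rule of Lee, Rains and Warnaar \cite{LRW}. The idea of building the $\W$ algebras of classical types from type $A$ and a boundary appears in \cite{FJMV}, and Howe-type dualities for degenerate Koornwinder polynomials are studied in \cite{GILL}. Formulas of a different kind for general shapes are given in \cite{CGR,DE,RY}, and the one-column case is treated in \cite{HS}.

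Section \ref{s2} contains the symmetries of $F_\delta$, and Section \ref{s3} expresses its values at $z_\kappa$ as integrals. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{s4}, and Theorem \ref{main3} in Section \ref{s5}. In Section \ref{s6} we identify $F_\delta$ with the correlation function and prove the invariance conjecture. The known results that we use are stated in Appendix \ref{app}.

We take $q,t\in(0,1)$ algebraically independent, and put $(a;q)_d=(a;q)_\infty/(aq^d;q)_\infty$ with $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$. Following \cite{Ra}, we set
\begin{gather*}
C^0_\lambda(a;q,t)=\prod_{(i,j)\in\lambda}\big(1-aq^{j-1}t^{1-i}\big),\qquad
C^-_\lambda(a;q,t)=\prod_{(i,j)\in\lambda}\big(1-aq^{\lambda_i-j}t^{\lambda'_j-i}\big),\\
C^+_\lambda(a;q,t)=\prod_{(i,j)\in\lambda}\big(1-aq^{\lambda_i+j-1}t^{2-\lambda'_j-i}\big).
\end{gather*}
Several arguments before the semicolon denote a product. We write $2\lambda=(2\lambda_1,2\lambda_2,\dots)$, $\lambda^2=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$ and $(a^k)-\lambda=(a-\lambda_k,\dots,a-\lambda_1)$. For $I\subset\{1,\dots,m\}$, $\mathbf 1_I$ is the indicator vector of $I$, and $\mathbf 1_i=\mathbf 1_{\{i\}}$.

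\section{Symmetries of the tableau sums}\label{s2}

In this section $m$ may be even or odd. Since $v(1/u)/v(u)=q(1-u/q)/(1-qu)$, the functions $L_h$ are characterized by
\begin{equation}\label{rec}
L_0(u)=1,\qquad L_1(u)=\frac1{v(u)},\qquad v(t^hu)L_{h+1}(u)=v(t^{-h}/u)L_{h-1}(u).
\end{equation}
Let $\bar\ep$ be the column obtained from $\ep$ by replacing $\ep_n$ with $1-\ep_n$.

\begin{lem}\label{sym}
\begin{itemize}
\item[(i)] $L_{-h}(1/u)=L_h(u)$ and $G_{\ep'\ep}(1/u)=G_{\ep\ep'}(u)=G_{\bar\ep\bar\ep'}(u)$.
\item[(ii)] $F_\delta$ is symmetric in $x_1,\dots,x_n$, and $x_n\mapsto1/x_n$ sends $F_\delta$ to $F_{\delta+(1^m)}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The case $h=0$ of \eqref{rec} gives $L_{-1}(u)=1/v(1/u)$. Hence the sequence $L_{-h}(1/u)$ also satisfies \eqref{rec}, which proves the first two equalities. If $\ep_n=\ep'_n$, the pairs $(\ep,\ep')$ and $(\bar\ep,\bar\ep')$ have the same path. Otherwise the paths differ only in the direction of the last step, and the last equality is \eqref{rec} with $h=h_{n-1}$.

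(ii) The second assertion follows from (i). For the first, let $T_{t,z_i}$ be the shift $z_i\mapsto tz_i$ and set
\[
\mathcal D(a)=\sum_{I\subset\{1,\dots,m\}}a^{m/2-|I|}\prod_{i\in I,\,j\notin I}v(z_i/z_j)\prod_{i\in I}T_{t,z_i}.
\]
This is a generating function of Macdonald's difference operators, so the $\mathcal D(a)$ commute with each other \cite[VI.4]{Mac}. Fix a generic $z$. Define a function $\mathcal L$ on the points $(t^{a_1}z_1,\dots,t^{a_m}z_m)$, $a\in\mathbb Z^m$, to be $\prod_{i<j}L_{a_i-a_j}(z_i/z_j)$ if $a\equiv\delta$, and $0$ otherwise. Then
\[
F_\delta(x|z)=\big(\mathcal D(x_1)\cdots\mathcal D(x_n)\mathcal L\big)(z),
\]
where the subset chosen in $\mathcal D(x_l)$ is $I_l=\{i:\ep^i_l=1\}$. The symmetry follows.
\end{proof}

\section{Integral formulas}\label{s3}

Let $m=2k$. For a symmetric polynomial $f(y_1,\dots,y_m)$ we define, with the normalized Koornwinder integral of Appendix \ref{app},
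\begin{gather*}
J_+(f)=\big\langle f(\xi_1^{\pm1},\dots,\xi_k^{\pm1})\big\rangle_{t,q;\,\pm1,\pm q^{1/2}},\\
J_-(f)=\big\langle f(\xi_1^{\pm1},\dots,\xi_{k-1}^{\pm1},1,-1)\big\rangle_{t,q;\,\pm q,\pm q^{1/2}},
\end{gather*}
and $J=(J_++J_-)/2$. Let $e_s$ be the elementary symmetric polynomials. Under these two substitutions $e_m$ becomes $1$ and $-1$ respectively, and under both of them $e_1=e_{m-1}e_m$. Hence
\begin{equation}\label{Jrel}
J_+(f)=J(f)+J(e_mf),\qquad J(e_m^2f)=J(f),\qquad J(e_1f)=J(e_{m-1}e_mf).
\end{equation}
We put $\widehat R_\nu=R_\nu/R_\nu(q^\rho)$.

\subsection{The integral of a Macdonald polynomial}

By \eqref{vanish}, $J(\widehat R_\nu)=0$ unless all parts of $\nu$ are even. The nonzero values are also known \cite{RV}. We derive them in the form that we need.

\begin{lem}\label{Jval}
If all parts of $\nu$ are even, then $J(\widehat R_\nu)=\prod_{i<j}L_{\nu_i-\nu_j}(q^{j-i})$.
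\end{lem}

\begin{proof}
Both sides are $1$ for $\nu=\varnothing$. Suppose that $\nu$ and $\nu+2\cdot\mathbf 1_i$ are even partitions, and put $\mu=\nu+\mathbf 1_i$, $z=z_\mu$. Apply the last relation in \eqref{Jrel} to $f=\widehat R_\mu$, and expand both sides by the Pieri formula \eqref{pieri}. Only one even partition occurs on each side, so
\[
\prod_{j\ne i}v(z_i/z_j)\cdot J(\widehat R_{\nu+2\cdot\mathbf 1_i})=\prod_{j\ne i}v(z_j/z_i)\cdot J(\widehat R_\nu).
\]
Each ratio $z_i/z_j$ contains an odd power of $t$, so all the factors are finite and nonzero. By \eqref{rec} and Lemma \ref{sym}(i), the claimed product satisfies the same recursion.
\end{proof}

\subsection{The values of the tableau sums}

Set
\[
\Pi(x;y)=\prod_{l=1}^n\prod_{j=1}^m\big(x_l^{1/2}+x_l^{-1/2}y_j\big)=\prod_{l=1}^n\sum_{s=0}^mx_l^{m/2-s}e_s(y).
\]

\begin{thm}\label{integral}
Let $\kappa$ be a partition with at most $m$ parts. Every term of $\overline F_\kappa(x|z)$ is regular at $z=z_\kappa$, the constant $N_\kappa$ is finite and nonzero, and
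\[
\overline F_\kappa(x|z_\kappa)=N_\kappa\,J_+\big(\Pi(x;\cdot)R_\kappa\big).
\]
\end{thm}

\begin{proof}
Let $z=z_\kappa$ and $i<j$. Then $u=z_i/z_j=t^aq^{j-i}$ with $a=\kappa_i-\kappa_j$. As $u$ is not a power of $t$, no factor $v$ in $G_{\ep^i\ep^j}(u)$ has a pole. The final height $h=|\ep^i|-|\ep^j|$ is congruent to $a$ modulo $2$. By \eqref{rec}, $L_h(u)$ is a product of factors $v(t^su)^{\pm1}$ and $v(t^{-s}/u)^{\pm1}$ with $s\equiv h+1$. Here $s+a$ is odd, so $L_h(u)$ is finite and nonzero. This proves the first two assertions.

For $h\equiv a$ we have
\[
L_h(t^aq^{j-i})=L_{-a}(t^aq^{j-i})\,L_{h+a}(q^{j-i}),
\]
because both sides obey the same recursion in $h$ and agree at $h=-a$. Suppose that $\nu=(\kappa_i+|\ep^i|)_i$ is an even partition. Then Lemma \ref{Jval} gives
\begin{equation}\label{end}
\prod_{i<j}L_{|\ep^i|-|\ep^j|}(z_i/z_j)=N_\kappa R_\kappa(q^\rho)\,J(\widehat R_\nu).
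\end{equation}

Now expand $\Pi(x;y)\widehat R_\kappa$ by applying \eqref{pieri} $n$ times. We get a sum over the sequences of subsets $I_1,\dots,I_n$ for which every $\kappa+\mathbf 1_{I_1}+\dots+\mathbf 1_{I_l}$ is a partition. Define columns by $I_l=\{i:\ep^i_l=1\}$. The coefficient of $\widehat R_\nu$ in the corresponding term is $\prod_ix^{\ep^i}$ times $\prod_{i<j}G_{\ep^i\ep^j}(z_i/z_j)$ with its factors $L$ omitted. For any other sequence this product vanishes, since the first step that leaves the set of partitions contributes $v(1/q)=0$ and there are no poles.

Applying $J$ keeps only the terms with $|\ep^i|\equiv\kappa_i$ for all $i$. By \eqref{end},
\[
F_\kappa(x|z_\kappa)=N_\kappa\,J\big(\Pi(x;\cdot)R_\kappa\big).
\]
Replacing $\kappa$ by $\kappa+(1^m)$ multiplies $R_\kappa$ by $e_m$, and changes neither $N_\kappa$ nor the ratios $z_i/z_j$. We add the two formulas and use the first relation in \eqref{Jrel}.
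\end{proof}

\section{Expansion formulas for Macdonald polynomials of type $D_n$}\label{s4}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{sym}, $\overline F_\delta$ is a Laurent polynomial invariant under permutations and inversions of the $x_l$. Its degree in each variable is at most $k$. Such polynomials have the basis $\{P^{(D_n)}_\lambda\}_{\lambda\subset(k^n)}$, so an expansion \eqref{expansion} exists. Its coefficients are linear combinations of the terms of \eqref{defF}. They are therefore rational in $z$, and regular at $z_\kappa$ for $\kappa\equiv\delta$.

The parameters $\pm1,\pm q^{1/2}$ are stable under a change of sign, so $O_\mu(-\xi)=(-1)^{|\mu|}O_\mu(\xi)$. Mimachi's formula \eqref{mimachi} then reads
\[
\Pi(x;\xi^{\pm1})=\prod_{l,j}\big(x_l+x_l^{-1}+\xi_j+\xi_j^{-1}\big)=\sum_{\lambda\subset(k^n)}P^{(D_n)}_\lambda(x;q,t)\,O_{\lambda^*}(\xi).
\]
We insert this in Theorem \ref{integral}. The $O_\mu$ are orthogonal for the integral that defines $J_+$, and so
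\begin{equation}\label{lattice}
\overline F_\kappa(x|z_\kappa)=N_\kappa\sum_{\lambda\subset(k^n)}H_{\lambda^*}b_{\kappa\lambda^*}P^{(D_n)}_\lambda(x;q,t).
\end{equation}
This is \eqref{values}.

The numbers $\kappa_i-\kappa_{i+1}$ and $\kappa_m$ run independently over infinite sets, so the points $z_\kappa$ with $\kappa\equiv\delta$ are Zariski dense. Hence \eqref{values} determines $B^\delta_\mu$. The right side of \eqref{values} does not involve $n$, and therefore neither does $B^\delta_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{triang}, the matrix $(b_{\kappa\mu})$, restricted to partitions with at most $k$ parts, is unitriangular for inclusion. The map $\nu\mapsto\nu^*$ reverses inclusion. So \eqref{lattice} gives, for $\nu\in\mathcal S$,
\[
\Psi_\nu=\sum_{\nu\subset\pi\subset(k^n)}U_{\nu\pi}P^{(D_n)}_\pi,\qquad U_{\nu\pi}=N_{\nu^*}H_{\pi^*}b_{\nu^*\pi^*}.
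\]
The matrix $U$, indexed by $\mathcal S$, is triangular with nonzero diagonal.

For $\nu,\pi\in\mathcal S$, let $V_{\nu\pi}$ be the coefficient of $x_1^{\pi_1}\cdots x_n^{\pi_n}$ in $P^{(D_n)}_\nu$. The matrix $V$ is unitriangular for the dominance order, so $M=UV$ is invertible. Every $\pi\ne\lambda$ in $\mathcal S$ has $|\pi|>|\lambda|$. Hence the row $\lambda$ of $V$ is the unit vector at $\lambda$, and so is the row $\lambda$ of $V^{-1}$. It follows that $(M^{-1})_{\lambda\nu}=(U^{-1})_{\lambda\nu}$, which proves the formula. When $\mathcal S$ is identified with the set of partitions $\nu^*\subset\lambda^*$, the matrix $U$ does not involve $n$.
\end{proof}

\section{Product formulas for rectangular shapes}\label{s5}

We first specialize the norm formula \eqref{gennorm}:
\begin{equation}\label{norm}
H_\mu=\chi_\mu\,\frac{C^-_\mu(t;t,q)}{C^-_\mu(q;t,q)}\,
\frac{C^+_\mu(q^{2k-2};t,q)}{C^+_\mu(q^{2k-1}/t;t,q)}\,
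\frac{C^0_{\mu^2}(q^{2k};t^2,q)}{C^0_{\mu^2}(tq^{2k-1};t^2,q)} .
\end{equation}
Here $\chi_\mu=2$ if $\mu_k>0$, and $\chi_\mu=1$ otherwise. To obtain this, use $C^0_\mu(a,-a;t,q)=C^0_\mu(a^2;t^2,q^2)$ and \eqref{double}. When $\mu_k>0$, the common factor $1-A/q$ of the numerator and denominator is cancelled before we set $A=q$. The cell $(k,1)$ in $C^0_\mu(-q^{k-1};t,q)$ then leaves the factor $2$.

For a partition $\eta$ with at most $k$ parts, we abbreviate
\[
c^\bullet(a,\dots)=C^\bullet_\eta(a,\dots;t^2,q),\qquad
E=\frac{C^0_{2\eta^2}(t^{2e}q^{2k};t^2,q)}{C^0_{2\eta^2}(t^{2e+1}q^{2k-1};t^2,q)} .
\]

\begin{lem}\label{ratios}
Let $e\ge0$ be any integer and $\mu=(e^k)+2\eta$. Let $d\ge\mu_1$ with $d\equiv e\pmod2$, and put $u=q^kt^d$. Then
\begin{align}
\frac{b_{(d^k)\mu}}{b_{(d^k)(e^k)}}={}&\Big(\frac tq\Big)^{|\eta|}
\frac{c^0(t^eq^k,t^{e+1}q^k)}{c^0(t^{e+1}q^{k-1},t^{e+2}q^{k-1})}\notag\\
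&\times\frac{c^-(qt)}{c^-(t^2)}\,\frac{c^0(t^2q^{k-1},t^eq^k/u)}{c^0(tq^k,t^{e+1}q^{k-1}/u)}\label{bratio}\\
&\times\frac{c^+(t^{2e}q^{2k-1})}{c^+(t^{2e+1}q^{2k-2})}\,
\frac{c^0(t^eq^ku,t^{2e}q^k)}{c^0(t^{e+1}q^{k-1}u,t^{2e+1}q^{k-1})}\,\frac1E .\notag
\end{align}
If $e\ge1$, we also have
\begin{align}
\frac{H_\mu}{H_{(e^k)}}={}&\frac{c^-(t,t^2)}{c^-(q,qt)}\,
\frac{C^0_{2\eta}(t^{e+1}q^{k-1},q^k;t,q)}{C^0_{2\eta}(t^eq^k,tq^{k-1};t,q)}\notag\\
&\times\frac{c^+(t^{2e}q^{2k-2},t^{2e+1}q^{2k-2})}{c^+(t^{2e-1}q^{2k-1},t^{2e}q^{2k-1})}\,
\frac{C^0_{2\eta}(t^{2e}q^{k-1},t^{e-1}q^k;t,q)}{C^0_{2\eta}(t^{2e-1}q^k,t^eq^{k-1};t,q)}\,E .\label{Hratio}
\end{align}
\end{lem}

\begin{proof}
Put $a=(d-e)/2$. Then $b_{(d^k)\mu}$ is the coefficient with $\zeta=(a^k)-\eta$ in \eqref{LRW}, with $q$ and $t$ exchanged. None of its factors vanishes. We divide it by its value at $\eta=\varnothing$ and apply \eqref{comp}, \eqref{inv} and \eqref{double}. The ratios of the symbols $C^0$, $C^-$ and $C^+$ in \eqref{LRW} give the fractions in the first, second and third lines of \eqref{bratio}. They come with the powers $2|\eta|$, $|\eta|$ and $-|\eta|$ of $t/q$ respectively. The prefactor $(t/q)^{|\zeta|}$ contributes a further power $-|\eta|$. This proves \eqref{bratio}.

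For \eqref{Hratio}, apply \eqref{add} and \eqref{double} to \eqref{norm}. The symbols $C^-$ give the first line, the symbols $C^+$ give the two fractions in the second line, and the symbols $C^0$ give $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $B_\mu(u)=B^\delta_\mu(z(u))$, and let $e_0\in\{0,1\}$ be congruent to $e$ modulo $2$. For $d\equiv e$, the point $z(q^kt^d)$ is proportional to $z_{(d^k)}$. So $B_\mu(u)$ is a well-defined rational function, and
\[
B_\mu(q^kt^d)=N_{(d^k)}H_\mu\,b_{(d^k)\mu}
\]
for infinitely many $d$. By \eqref{LRW}, $B_\mu$ vanishes identically unless $\mu=(e_0^k)+2\sigma$ for some partition $\sigma$.

In particular, every $\lambda$ that occurs in \eqref{expansion} is contained in $(k^{n-e_0})$. Hence $B_{(e_0^k)}$ is the coefficient of $(x_1\cdots x_{n-e_0})^k$ in $\overline F_\delta$. The columns that contribute to this monomial vanish in their first $n-1$ entries, and $G=1$ for any two such columns. So $B_{(e_0^k)}(u)=1+e_0$.

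Now apply \eqref{bratio} with $(e_0,\sigma)$ in place of $(e,\eta)$. It shows that $B_\mu(u)$ is a nonzero constant times
\[
\prod_{(i,j)\in\sigma}
\frac{(1-t^{e_0+2j-2}q^{k+1-i}u)(1-t^{e_0+2j-2}q^{k+1-i}/u)}{(1-t^{e_0+2j-1}q^{k-i}u)(1-t^{e_0+2j-1}q^{k-i}/u)} .
\]
Recall that $e\ge2$. At $u=t^{e-1}$ the numerator does not vanish. The denominator has a simple zero if $(k,(e-e_0)/2)\in\sigma$, and no zero otherwise. Thus $B_\mu$ has a pole there exactly when $\mu=(e^k)+2\eta$ for a partition $\eta$, and the pole is simple. The condition $\mu_1\le n$ means $\eta_1\le r/2$, and then $\mu=\lambda(\eta)^*$.

The ratio of the residues of $B_\mu$ and $B_{(e^k)}$ is the product of \eqref{bratio} and \eqref{Hratio}, taken at $u=t^{e-1}$. Since $C^0_{2\eta}(a;t,q)=c^0(a,ta)$, this product equals
\[
\Big(\frac tq\Big)^{|\eta|}\frac{c^-(t)}{c^-(q)}\,\frac{c^+(t^{2e}q^{2k-2})}{c^+(t^{2e-1}q^{2k-1})}\,
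\frac{c^0(q^k,t^{e-1}q^k,t^eq^k,t^{2e}q^{k-1},t^eq^ku,t^eq^k/u)}{c^0(tq^{k-1},t^eq^{k-1},t^{e+1}q^{k-1},t^{2e-1}q^k,t^{e+1}q^{k-1}u,t^{e+1}q^{k-1}/u)} .
\]
At $u=t^{e-1}$ the arguments $t^{2e}q^{k-1}$ and $t^{2e-1}q^k$ cancel, and we obtain the coefficient in \eqref{KR}.
\end{proof}

\section{Deformed $\W$ algebras and their correlation functions}\label{s6}

\subsection{The spinor currents}

We use the free fields of \cite{FR2}, with their parameters $(q,t)$ replaced by $(q^{1/2},q^{1/2}t^{-1/2})$ as in \cite{FHNSS}. Write $i\sim j$ for adjacent nodes of the Dynkin diagram of type $D_n$, whose spin nodes are $n-1$ and $n$. Let $C(t)$ be the matrix with entries $t^{1/2}+t^{-1/2}$ on the diagonal, $-1$ for $i\sim j$, and $0$ elsewhere. The Heisenberg algebra has the relations
\[
[y_i[a],y_j[b]]=\frac1a\big(q^{a/2}-q^{-a/2}\big)\big((q/t)^{a/2}-(q/t)^{-a/2}\big)\big(C(t^a)^{-1}\big)_{ij}\,\delta_{a,-b}.
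\]
Set
\[
Y_i(w)={:}\exp\Big(\sum_{a\ne0}y_i[a]w^{-a}\Big){:},\qquad
A_i(w)={:}Y_i(t^{1/2}w)Y_i(t^{-1/2}w)\prod_{j\sim i}Y_j(w)^{-1}{:}.
\]
The contraction of $A_i(w)^{-1}$ with $Y_j(w')$, in either order, is $1$ for $i\ne j$. For $i=j$ it is an expansion of $g(w'/w)$, where
\[
g(u)=\frac{(1-qt^{-1/2}u)(1-q^{-1}t^{1/2}u)}{(1-t^{1/2}u)(1-t^{-1/2}u)} .
\]
This function satisfies
\begin{equation}\label{gv}
g(1/u)=g(u),\qquad g(t^{1/2}u)=v(u)\,v(1/tu).
\end{equation}

For a column $\ep$ and $l<n$, put
\begin{gather*}
a_l(\ep)=\ep_{l+1}-\ep_l,\qquad p_l(\ep)=\ep_1+\dots+\ep_{l-1}+\tfrac{n-l}2,\\
a_n(\ep)=1-\ep_{n-1}-\ep_n,\qquad p_n(\ep)=p_{n-1}(\ep).
\end{gather*}
Thus $a_i(\ep)$ is the pairing of the weight of $\ep$ with the $i$th simple root. When $a_i(\ep)=1$, the reflection $s_i$ acts as follows. For $i<n$ it changes $(\ep_i,\ep_{i+1})=(0,1)$ to $(1,0)$. For $i=n$ it changes $(\ep_{n-1},\ep_n)=(0,0)$ to $(1,1)$.

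\begin{dfn}[cf.\ {\cite[Section 11.4]{FR1}}]
For $\delta\in\mathbb Z/2\mathbb Z$, the spinor current of chirality $\delta$ is
\[
S_\delta(x,w)=\sum_{|\ep|\equiv\delta}x^\ep\,\Sigma_\ep(w),\qquad
\Sigma_\ep(w)={:}\prod_{i=1}^nY_i\big(t^{a_i(\ep)/2-p_i(\ep)}w\big)^{a_i(\ep)}{:}.
\]
\end{dfn}

The highest columns $(0,\dots,0)$ and $(0,\dots,0,1)$ give $Y_n(w)$ and $Y_{n-1}(w)$.

\begin{lem}\label{lower}
If $a_i(\ep)=1$, then $\Sigma_{s_i\ep}(w)={:}\Sigma_\ep(w)A_i(t^{-p_i(\ep)}w)^{-1}{:}$.
\end{lem}

\begin{proof}
The reflection $s_i$ does not change $p_i$, so the factors $Y_i$ agree. If $j\ne i$ is not adjacent to $i$, it changes neither $a_j$ nor $p_j$.

If $j\sim i$, it raises $a_j$ by one. We must then check that $p_j(\ep)=p_i-\frac12$ when $a_j(\ep)=-1$, and that $p_j(s_i\ep)=p_i+\frac12$ when $a_j(\ep)=0$. Let $l=\min(i,n-1)$, so that $\ep_l$ changes from $0$ to $1$. For $j>i$ we have $p_j=p_i+\ep_l-\frac12$. For $j=l-1$ we have $p_j=p_i+\frac12-\ep_{l-1}$ and $a_j(\ep)=-\ep_{l-1}$. The condition holds in both cases.
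\end{proof}

So for each $i$, the terms of $S_\delta$ that contain $Y_i$ come in pairs, of the form required for commutation with the screening operators of \cite{FR2}. As in \cite{FHNSS}, the variables $x_l$ stand for the zero modes.

\begin{thm}\label{corr}
Let $\delta\in\{0,1\}^m$ and $w_i=1/z_i$. Then
\[
\frac{\langle0|S_{\delta_1}(x,w_1)\cdots S_{\delta_m}(x,w_m)|0\rangle}{\prod_{i<j}\langle0|Y_{n-\delta_i}(w_i)Y_{n-\delta_j}(w_j)|0\rangle}=F_\delta(x|z).
\]
\end{thm}

\begin{proof}
Let $u=w'/w$. Let $\Gamma_{\ep\ep'}(u)$ be the contraction of $\Sigma_\ep(w)$ with $\Sigma_{\ep'}(w')$, divided by that of the highest columns of the same chiralities. By Wick's theorem it suffices to prove $\Gamma=G$. Both functions equal $1$ on pairs of highest columns.

Let $a_i(\ep)=1$ and $l=\min(i,n-1)$. Put $a'=a_i(\ep')$ and $U=t^{h_{l-1}}u$. We have $p_i(\ep)-p_i(\ep')=h_{l-1}$, so Lemma \ref{lower} gives
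\begin{equation}\label{step}
\Gamma_{s_i\ep,\ep'}(u)/\Gamma_{\ep\ep'}(u)=g\big(t^{a'/2}U\big)^{a'} .
\end{equation}
We claim that $G$ obeys the same rule. For $i<n$, only the steps $i$ and $i+1$ of the path change. There are three cases.
\begin{itemize}
\item If $a'=0$, a flat step is exchanged with a step that is not flat, and the ratio is $1$.
\item If $a'=1$, two flat steps become (up, down), and the ratio is $v(U)v(1/tU)$.
\item If $a'=-1$, (down, up) becomes two flat steps, and the ratio is $1/\big(v(1/U)v(U/t)\big)$.
\end{itemize}
By \eqref{gv}, these agree with \eqref{step}. The case $i=n$ reduces to $i=n-1$, because $G_{\ep\ep'}=G_{\bar\ep\bar\ep'}$ and the bar exchanges $(s_n,a_n)$ with $(s_{n-1},a_{n-1})$.

The rules for lowering $\ep'$ also agree, by $G_{\ep'\ep}(1/u)=G_{\ep\ep'}(u)$ and $g(1/u)=g(u)$. Every column is reached from a highest column by such steps. Hence $\Gamma=G$.
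\end{proof}

\subsection{The vector current}

The current $T^{(D_n)}(x,w)$ of \cite{FHNSS,FR2} has $2n$ terms, with coefficients $x_l^{\pm1}$. Its first term is $x_1Y_1(w)$. The other terms are generated by the following rule: if the weight of a term pairs to $1$ with the $i$th simple root, and its monomial contains $Y_i(w')$, then the monomial of the reflected weight is obtained by multiplying by $A_i(t^{-1/2}w')^{-1}$.

\begin{prp}\label{fusion}
Let $n\ge3$, $m=2k$, and $\delta_{2j-1}-\delta_{2j}\equiv n-1$ for $1\le j\le k$. Up to a nonzero factor independent of $x$, the $k$-fold residue of $\overline F_\delta(x|z)$ at $z_{2j-1}=t^{2-n}z_{2j}$ is
\[
\langle0|T^{(D_n)}(x,w_1)\cdots T^{(D_n)}(x,w_k)|0\rangle,\qquad w_j=t^{1-n/2}/z_{2j-1}.
\]
\end{prp}

\begin{proof}
Let $|\ep|-|\ep'|\equiv n-1$. Then the path has an odd number of flat steps. The function $L_h$ is finite and nonzero at $u=t^{2-n}$. So $G_{\ep\ep'}$ has a pole there exactly when some step that is not flat starts at height $n-2$. This forces one flat step, and of the remaining $n-1$ steps the first $n-2$ go up. The direction of the last of them is fixed by the chirality of $\ep$.

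For given chiralities there are therefore $2n$ such pairs, one for each weight $x_l^{\pm1}$. By \eqref{rec}, they all have the same function
\[
G_{\ep\ep'}(u)=L_{n-1}(u)\prod_{h=0}^{n-2}v(t^hu),
\]
and its pole is simple.

For the weight $x_1$, we have $\ep=(0,1,\dots,1,\ep_n)$ and $\ep'=(0,\dots,0,1-\ep_n)$. The definition gives ${:}\Sigma_\ep(w)\Sigma_{\ep'}(t^{2-n}w){:}=Y_1(t^{1-n/2}w)$. Suppose that the weight of one of the $2n$ pairs has pairing $1$ with the $i$th simple root. Then $a_i=1$ for one column and $a_i=0$ for the other. Lowering the first does not change $G$, by \eqref{step}, so it produces another of the $2n$ pairs. By Lemma \ref{lower}, the normally ordered products follow the rule that generates $T^{(D_n)}$. The assertion now follows from Theorem \ref{corr}, in which $\delta$ and $\delta+(1^m)$ have the same denominator.
\end{proof}

Taking these residues in \eqref{expansion} gives the Macdonald expansion of the correlation function $F^{(D_n)}$ of \cite{FHNSS} for arbitrary coordinates.

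\subsection{Weyl group invariance in types $C_n$ and $D_n$}

Put $\gamma(u)=g(t^{-1/2}u)$, so that $\gamma(tu)=\gamma(1/u)$. Order the letters as $1\prec\dots\prec n\prec\bar n\prec\dots\prec\bar1$, and let $x_{\bar a}=1/x_a$. In our parameters, the correlation functions of \cite{FHNSS} are
\[
F^{(X)}(x|w)=\sum_{a_1,\dots,a_r}x_{a_1}\cdots x_{a_r}\prod_{i<j}\gamma_{a_ia_j}(w_i,w_j),\qquad X=C_n,\ D_n.
\]
Here $\gamma_{aa}=1$, and for $a\prec b$,
\[
\gamma_{ab}(w,w')=\gamma_{ba}(w',w)=
\begin{cases}\gamma(w'/w),&b\ne\bar a,\\ \gamma(w'/w)\,\gamma(\theta_aw'/w),&b=\bar a,\end{cases}
\]
with $\theta_a=t^{a-n}/q$ for $C_n$ and $\theta_a=t^{a+1-n}$ for $D_n$. The next statement was conjectured in \cite[Section 7]{FHNSS}.

\begin{thm}\label{weyl}
For $X=C_n$ and $X=D_n$, the function $F^{(X)}(x|w)$ is invariant under all permutations and inversions of $x_1,\dots,x_n$.
\end{thm}

\begin{proof}
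Apply Lemma \ref{sym}(ii) with $n=2$, $\delta=(1^N)$ and $z_i=1/u_i$. It shows that
\begin{equation}\label{source}
\sum_{I\subset\{1,\dots,N\},\ |I|=s}\ \prod_{i\in I,\,j\notin I}\gamma(u_i/u_j)\quad\text{is invariant under }s\mapsto N-s.
\end{equation}
This identity is known; see \cite{KaN}.

Consider $x_a\leftrightarrow x_{a+1}$. Fix the positions that carry $a$ or $a+1$, the positions that carry $\overline{a+1}$ or $\bar a$, and the letters in all other positions. The factors that involve another position do not depend on the remaining choices. Call $a,\overline{a+1}$ upper and $a+1,\bar a$ lower. Put $u_i=w_i$ in an unbarred position and $u_i=\theta_aw_i$ in a barred position.

Remove the common factor $\gamma(w_j/w_i)$ for each unbarred $i$ and barred $j$. For such $i,j$ we have $\gamma(\theta_{a+1}w_j/w_i)=\gamma(u_i/u_j)$, since $\theta_{a+1}=t\theta_a$. What remains is therefore $\prod_{i\in I,\,j\notin I}\gamma(u_i/u_j)$, where $I$ is the set of lower positions among the $N$ free ones. The monomial in $x$ is $(x_a/x_{a+1})^{N/2-|I|}$ times a fixed monomial symmetric in $x_a,x_{a+1}$. So \eqref{source} gives the invariance.

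It remains to treat $x_n\mapsto1/x_n$. The letters $n$ and $\bar n$ interact in the same way with all other letters. For $D_n$, their mutual factor $\gamma(u)\gamma(tu)=\gamma(u)\gamma(1/u)$ is invariant under $u\mapsto1/u$, so the two letters can be exchanged term by term. For $C_n$, their mutual factor is
\[
\gamma(u)\gamma(u/q)=\frac{(1-qu/t)(1-u/q^2)}{(1-u)(1-u/qt)} .
\]
This is $\gamma(u)$ with $(q,t)$ replaced by $(q^2,qt)$, and \eqref{source} applies again.
\end{proof}

\appendix
\section{Macdonald and Koornwinder polynomials}\label{app}

\subsection{Macdonald polynomials of type $A$}

For $\widehat R_\nu=R_\nu/R_\nu(q^\rho)$ and $z=z_\nu$, the Pieri formula \cite[VI.6]{Mac} reads
\begin{equation}\label{pieri}
e_s\widehat R_\nu=\sum_{|I|=s}\ \prod_{i\in I,\,j\notin I}v(z_i/z_j)\,\widehat R_{\nu+\mathbf 1_I}.
\end{equation}
If $\nu+\mathbf 1_I$ is not a partition, its coefficient contains the factor $v(1/q)=0$.

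\subsection{Koornwinder polynomials}

Let $\mathbf a=(a_1,\dots,a_4)$. We write $\langle f\rangle_{q,t;\mathbf a}$ for the integral of $f$ over the unit torus against
\[
\prod_{i=1}^k\frac{(\xi_i^{\pm2};q)_\infty}{\prod_{s=1}^4(a_s\xi_i^{\pm1};q)_\infty}
\prod_{i<j}\frac{(\xi_i^{\pm1}\xi_j^{\pm1};q)_\infty}{(t\xi_i^{\pm1}\xi_j^{\pm1};q)_\infty},
\]
normalized by $\langle1\rangle=1$. The Koornwinder polynomials $K_\lambda(\xi;q,t;\mathbf a)$ \cite{Ko} are the orthogonal Laurent polynomials that are invariant under permutations and inversions, and unitriangular in the orbit sums for the dominance order. We use the following five facts, the last four with $q$ and $t$ exchanged.

\smallskip\noindent\emph{Dual Cauchy formula} \cite[Theorem 2.1]{Mi}:
\begin{equation}\label{mimachi}
\prod_{l=1}^n\prod_{j=1}^k\big(x_l+x_l^{-1}-\xi_j-\xi_j^{-1}\big)=\sum_{\lambda\subset(k^n)}(-1)^{|\lambda^*|}K_\lambda(x;q,t;\mathbf a)K_{\lambda^*}(\xi;t,q;\mathbf a).
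\end{equation}

\noindent\emph{Triangularity} \cite[Theorem 7.25]{Ra}. There are constants $c_{\lambda\mu}$ such that
\begin{equation}\label{triang}
K_\lambda(\xi;q,t;\mathbf a)=P_\lambda(\xi^{\pm1};q,t)+\sum_{\mu\subsetneq\lambda}c_{\lambda\mu}P_\mu(\xi^{\pm1};q,t).
\end{equation}

\noindent\emph{Vanishing integral} (conjectured in \cite{Ra}, proved in \cite[Section 4]{RV}). If $\nu$ has at most $2k$ parts and one of them is odd, then
\begin{multline}\label{vanish}
\big\langle P_\nu(\xi_1^{\pm1},\dots,\xi_k^{\pm1};q,t)\big\rangle_{q,t;\,\pm1,\pm t^{1/2}}\\
+\big\langle P_\nu(\xi_1^{\pm1},\dots,\xi_{k-1}^{\pm1},1,-1;q,t)\big\rangle_{q,t;\,\pm t,\pm t^{1/2}}=0.
\end{multline}

\noindent\emph{Norm formula} (\cite{vD,Sa}, in the form of \cite{Ra}). With $A=a_1a_2a_3a_4$ and all symbols taken at $(q,t)$,
\begin{equation}\label{gennorm}
\langle K_\lambda^2\rangle=\frac{C^-_\lambda(q)\,C^+_\lambda(t^{2k-3}A)\,C^0_\lambda(t^k,t^{k-2}A)\prod_{i<j}C^0_\lambda(t^{k-1}a_ia_j)}{C^-_\lambda(t)\,C^+_\lambda(t^{2k-2}A/q)\,C^0_{2\lambda^2}(t^{2k-2}A)} .
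\end{equation}

\noindent\emph{Rectangular branching rule} \cite[Corollary 1.2]{LRW}. In $k$ variables $\xi_1,\dots,\xi_k$,
\begin{align}
P_{(d^k)}(\xi^{\pm1};q,t)=\sum_{2\zeta\subset(d^k)}&\Big(\frac qt\Big)^{|\zeta|}
\frac{C^0_{2\zeta}(q^{-d};q,t)}{C^0_{2\zeta}(q^{1-d}/t;q,t)}\,
\frac{C^-_\zeta(qt;q^2,t)}{C^-_\zeta(q^2;q^2,t)}\notag\\
&\times\frac{C^+_\zeta(q^{2-2d}/t^2;q^2,t)}{C^+_\zeta(q^{1-2d}/t;q^2,t)}\,
K_{(d^k)-2\zeta}\big(\xi;q,t;\pm1,\pm t^{1/2}\big).\label{LRW}
\end{align}

\subsection{Identities for the symbols $C^0$ and $C^\pm$}

These are taken from \cite[Section 2]{Ra}. A symbol written without parameters is taken at $(q,t)$, and a barred symbol at $(1/q,1/t)$. For $\bullet\in\{0,+,-\}$,
\begin{gather}
\frac{\bar C^\bullet_\lambda(1/x)}{\bar C^\bullet_\lambda(1/x')}=\Big(\frac{x'}x\Big)^{|\lambda|}\frac{C^\bullet_\lambda(x)}{C^\bullet_\lambda(x')},\label{inv}\\
C^\bullet_{2\lambda}(x)=C^\bullet_\lambda(x,qx;q^2,t),\qquad C^0_{\lambda^2}(x)=C^0_\lambda(x,x/t;q,t^2).\label{double}
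\end{gather}
If $\lambda$ has at most $k$ parts, the ratio $C^\bullet_{(a^k)+\lambda}(x)/C^\bullet_{(a^k)}(x)$ for $\bullet=0,-,+$ is respectively
\begin{equation}\label{add}
C^0_\lambda(q^ax),\qquad
\frac{C^-_\lambda(x)\,C^0_\lambda(q^at^{k-1}x)}{C^0_\lambda(t^{k-1}x)},\qquad
\frac{C^+_\lambda(q^{2a}x)\,C^0_\lambda(q^{2a}t^{1-k}x)}{C^0_\lambda(q^at^{1-k}x)} .
\end{equation}
If $\lambda\subset(a^k)$, the ratio $C^\bullet_{(a^k)-\lambda}(x)/C^\bullet_{(a^k)}(x)$ for $\bullet=0,-,+$ is respectively
\begin{gather}
\frac1{\bar C^0_\lambda(q^{a-1}t^{1-k}x)},\qquad
\frac{C^-_\lambda(x)}{C^0_\lambda(t^{k-1}x)\,\bar C^0_\lambda(q^{a-1}x)},\notag\\
\frac{\bar C^+_\lambda(q^{2a-1}t^{3-2k}x)\,\bar C^0_\lambda(q^{a-1}t^{2-2k}x,\,q^{2a-1}t^{2-k}x)}{\bar C^0_{2\lambda^2}(q^{2a-1}t^{2-2k}x)} .\label{comp}
\end{gather}

\end{document}
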